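\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tchi}{\tilde\chi}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A character relationship for reflection groups]{A character relationship between a reflection group and the centralizer of a regular element}
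\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"ubeck and Prasad proved a basechange character identity between symmetric and hyperoctahedral groups. We prove such an identity for every finite complex reflection group with a regular automorphism, and in particular for every Weyl group with a diagram automorphism. The identity is false in general for irreducible characters, but holds for characters of cells, on which basechange is an isometry commuting with parabolic induction and restriction. As a consequence we prove a conjecture of Bonnaf\'e on character values at regular elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W\subset \GL(V)$ be a finite complex reflection group, and let $\tau\in\GL(V)$ be an element of finite order which normalizes $W$. We assume that $\tau$ is \emph{regular}: it fixes a vector lying on no reflecting hyperplane. The centralizer $W'$ of $\tau$ in $W$ is then a reflection group on $U=V^\tau$. Every diagram automorphism of a finite Coxeter group is regular, and so is $\zeta^{-1}w$ when $w\in W$ is a $\zeta$-regular element in the sense of Springer. This paper relates characters on the coset $W\tau$ to characters of $W'$.

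The model is the theorem of L\"ubeck and Prasad \cite[Theorem 6.1]{LP}, where $W$ is $\Sym_{2n}$ or $\Sym_{2n+1}$, $\tau=-w_0$ and $W'=B_n$. It gives a bijection $\psi\mapsto\chi$ from $\Irr(B_n)$ onto the irreducible characters of $W$ which are nonzero at $w_0$, such that
\begin{equation}\label{LP}
\chi(w)=\epsilon_\psi\,\psi(\Nm w),\qquad \epsilon_\psi=\pm1,
\end{equation}
whenever $w$ is a product of even cycles with at most one fixed point. They derive this from a theorem of Littlewood; the case $w=w_0$ is also in Lusztig \cite{Lu1}. They offer it as an instance of a relationship expected between any Weyl group with a diagram automorphism and the fixed subgroup. Adin and Roichman \cite{AR} extended \eqref{LP} to $\Sym_{dn}$ and wreath products with abelian groups of order $d$, and Kundu and Ray \cite{KR} gave further variants for wreath products. In all these results $W$ is a symmetric group.

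The literal analogue of \eqref{LP} already fails for $D_4$ (\S\ref{sec:example}). We replace irreducible representations by \emph{cells}, the generalized eigenspaces in $\C W$ of the Gaudin elements of Bonnaf\'e and Rouquier \cite{BR}. Our main result, Theorem \ref{main}, says that the $\tau$-stable cells of $W$ are in natural bijection with the cells of $W'$, and that the characters $\Theta$, $\Theta'$ of corresponding cells satisfy
$$\Theta(g)=\Theta'(\Nm g).$$
Moreover $\Theta'\mapsto\Theta$ extends to a linear isometry $BC$ which commutes with parabolic induction and restriction. There is no hypothesis on $W$, and the proof uses no classification. It has two main consequences.

\begin{enumerate}
\item The identity holds for irreducible characters at every smooth fixed point of the Calogero--Moser space (Corollary \ref{smooth}). For symmetric groups this gives the identities of \cite{LP} and \cite{AR}, though not the description of the bijection by quotients of partitions. For $\Sym_{2n}$ our norm has a larger domain than in \cite{LP}, and no further enlargement is possible (Proposition \ref{optimal}).
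\item In general, the equality $|\chi(w_0)|=\psi(1)$ becomes an equality of sums of squares over Calogero--Moser families (Corollary \ref{conj}). This proves Conjecture B of Bonnaf\'e \cite{Bo2}, of which he proved one implication. It also proves Conjectures 5.1 and 5.2 of \cite{Bo2} after normalization of the variety involved; the normalized form of the first is the case of \cite[Conjecture B]{Bo1} where $\tau$ is regular and the leaf has maximal dimension.
\end{enumerate}

The key step is Theorem \ref{fold}: the Calogero--Moser Hamiltonians of $W$ restrict to those of $W'$. Folding of Calogero--Moser systems by diagram automorphisms is classical \cite{BST}. For smooth Calogero--Moser spaces and $\tau\in\C^\times W$, the fixed loci were determined case by case by Bonnaf\'e and Maksimau \cite{BM}; see also \cite{BMS} and the cases collected in \cite{Bo1}. The idea of letting $\tau$ permute Gaudin eigenspaces is from \cite{Bo2}. Lemma \ref{local}(a) is a form of the localization of Bezrukavnikov and Etingof \cite{BE}. A pair of commuting Gaudin families, as in \S\ref{sec:main}, is used in type $A$ in \cite{BGW}. The shape of Theorem \ref{main} is suggested by the isometries of \cite{BMM}.

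We do not treat non-regular $\tau$, and we do not decide whether the normalization in (2) can be omitted. For Coxeter groups, our cells are only conjecturally those of Kazhdan and Lusztig, so we prove the identity for the latter separately (Proposition \ref{KL}).

\section{The Norm mapping}\label{sec:norm}

Let $S$ be the set of reflections of $W$. For $s\in S$, let $\alpha_s\in V^*$ have kernel $V^s$, and let $\alpha_s^\vee\in V$ be an eigenvector of $s$ for the eigenvalue $\det s$. Let $V_\reg$ be the complement of the reflecting hyperplanes, and put $U_\reg=U\cap V_\reg$. We identify $U^*$ with $(V^*)^\tau$. Since $W$ acts freely on $V_\reg$, the group $W\langle\tau\rangle$ is a semidirect product. Fix a Hermitian form invariant under it. This gives an equivariant antilinear bijection $y\mapsto\bar y$ from $V$ to $V^*$.

\begin{thm}[Springer {\cite[\S4, \S6]{Sp}}]\label{springer}
The group $W'$ acts faithfully on $U$ as a reflection group. If basic invariants of $W$ on $V$ are chosen to be eigenvectors of $\tau$, then those fixed by $\tau$ restrict to basic invariants of $W'$ on $U$. The same holds for $V^*$ and $U^*$.
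\end{thm}

A \emph{split parabolic} subgroup is the stabilizer $P$ in $W$ of a vector of $U$, or equivalently of $U^*$. It is a reflection group for which $\tau$ is regular. We put $P'=P\cap W'$.

Call $P$ \emph{untwisted} if any power of $\tau$ which normalizes an irreducible factor of $P$ centralizes that factor. Then $P$ is a direct product of groups
$$P_1\times{}^\tau P_1\times\dots\times{}^{\tau^{m-1}}P_1,\qquad \tau^m \text{ centralizing } P_1,$$
and $P'$ is the product of the diagonal copies of the groups $P_1$.

\begin{definition}[Norm mapping]
Let $P$ be untwisted and $g\in P\tau$. Then $\Nm g$ is the element of $P'$ which has, for each orbit of factors as above, the same $P_1$-component as $g^m\tau^{-m}$.
\end{definition}

The trivial subgroup is untwisted, and $\Nm\tau=1$. Our identities will hold for every untwisted $P$.

\begin{example}\label{sym}
Let $W=\Sym_N$ act on $\C^N$, with $N=dn$ or $dn+1$ and $d\ge2$. Let $w_d$ be a product of $n$ disjoint $d$-cycles, $\zeta$ a primitive $d$-th root of unity, and $\tau=\zeta^{-1}w_d$. Then $W'=(\Z/d)^n\rtimes\Sym_n$. Identify $x\tau$ with $xw_d\in \Sym_N$. The subgroup $P=(\Sym_n)^d$ is untwisted. The elements of $P\tau$ have cycle type $d\mu$, with $\mu$ a partition of $n$, plus a fixed point if $N=dn+1$. The norm of such an element is an element of type $\mu$ in $\Sym_n\subset W'$. This is the norm of \cite{LP} and \cite{AR}.

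For $d=2$ and $N=2n$, the subgroup $\Sym_{n-1}\times\Sym_2\times\Sym_{n-1}$ is also untwisted. It adds the cycle types $(2\mu,1,1)$, with $\mu$ a partition of $n-1$. Their norms have positive cycles of type $\mu$ and one negative $1$-cycle.
\end{example}

\section{Basechange of representations}\label{sec:bc}

For each $\chi$ in the set $\Irr(W)^\tau$ of $\tau$-stable irreducible characters, choose an extension $\tchi$ to $W\langle\tau\rangle$. The $\tchi$ are orthonormal for the inner product $|W|^{-1}\sum_{g\in W\tau}\phi_1(g)\overline{\phi_2(g)}$. For $g\in W\tau$, define an operator on $\C W$ by $T_g(m)=\tau^{-1}mg$. Decomposing $\C W$ into matrix algebras gives
\begin{equation}\label{trace}
\Tr\big(m\mapsto T_g(am)\big)=\sum_{\chi\in\Irr(W)^\tau}\tchi(\tau^{-1}a)\,\tchi(g)\qquad(a\in\C W).
\end{equation}

Fix a function $c:S\to\C$ invariant under conjugation by $W\langle\tau\rangle$, for example $c=1$. For $v\in V_\reg$, the \emph{Gaudin elements}
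$$D_y(v)=\sum_{s\in S}c(s)\frac{\alpha_s(y)}{\alpha_s(v)}\,s\ \in\C W\qquad(y\in V)$$
commute with one another. Their joint eigenvalues are elements $\lambda\in V^*$. Let $e_{v,\lambda}\in\C W$ be the spectral idempotent of $\lambda$, which is $0$ if $\lambda$ is not an eigenvalue. The right $W$-module $M_{v,\lambda}=e_{v,\lambda}\C W$ is called a \emph{cell}. For generic $v$, the nonzero cells afford the Calogero--Moser cellular characters of \cite{BR}, where our $c(s)$ is written $\det(s)c(s)$.

We have $\tau D_y(v)\tau^{-1}=D_{\tau y}(\tau v)$. So for $v\in U_\reg$ and $\lambda\in U^*$, the cell $M_{v,\lambda}$ is a module for $W\langle\tau\rangle$, with character
$$\Theta_{v,\lambda}(g)=\Tr(T_g\mid M_{v,\lambda})\qquad(g\in W\tau).$$

Next we need a parameter for $W'$. Let $H$ be a hyperplane of $U$ of the form $U\cap V^s$, and let $Q$ be its pointwise stabilizer in $W$. Then $Q$ is a split parabolic subgroup and $Q'$ is cyclic. Given a function $c'$ on the reflections of $W'$, put
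$$\kappa=\sum_{s\in S\cap Q}c(s)s,\qquad \kappa'=\sum_{1\ne s\in Q'}c'(s)s.$$
We call $c'$ a \emph{folding} of $c$ if it is $W'$-invariant and satisfies the following two conditions for every $H$. First, for all $a\in\C$,
\begin{equation}\label{param}
\#\{\theta\in\Irr(Q'):\theta(\kappa')=a\}=\sum_{\chi\in\Irr(Q)^\tau,\ \chi(\kappa)=a\chi(1)}|\tchi(\tau)|^2 .
\end{equation}
Second, if $Q$ is a product of $m$ groups of rank one (necessarily permuted cyclically by $\tau$), then $c'(s\cdot{}^\tau s\cdots{}^{\tau^{m-1}}s)=m\,c(s)$. For such $Q$ the second condition implies the first. The next proposition is proved in \S\ref{sec:fold}.

\begin{prop}\label{exists}
Every $H$ as above is a reflecting hyperplane of $W'$. Every $c$ has a folding. Each folding of $c$ is the value at $c$ of a linear map which assigns a folding to every parameter.
\end{prop}

For a diagram automorphism and $c=1$, one can take $c'$ on each simple reflection of $W'$ to be its length in $W$. From now on $c'$ is a folding of $c$. Its restriction to $P'$ is a folding of $c|_P$, for any split parabolic $P$. Objects attached to $(U,W',c')$ carry a prime, and those attached to $P$ or $P'$ carry a superscript.

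\begin{definition}[Basechange]
For $v\in U_\reg$ and $\lambda\in U^*$, let $\Theta'_{v,\lambda}$ be the character of the cell $M'_{v,\lambda}$ of $W'$. Its basechange is $BC(\Theta'_{v,\lambda})=\Theta_{v,\lambda}$.
\end{definition}

That this depends only on the character $\Theta'_{v,\lambda}$ is part of Theorem \ref{main}.

\section{Example: the groups $D_4$ and $B_3$}\label{sec:example}

Take $W=D_4$ and $\tau=\mathrm{diag}(1,1,1,-1)$, so that $W\langle\tau\rangle=B_4$ and $W'=B_3$. The character of $B_4$ indexed by a bipartition $(\alpha,\beta)$ has value $\tchi(1)(|\alpha|-|\beta|)/4$ at $\tau$. For $((2,1),(1))$, which stays irreducible on $D_4$, this value is $4$. The irreducible characters of $B_3$ have degree at most $3$. So \eqref{LP} has no analogue for irreducible characters, even at $g=\tau$.

Take $c=1$. Then $c'$ is $2$ on sign changes and $1$ on the other reflections. We sort the characters $\chi\in\Irr(D_4)^\tau$ and $\psi\in\Irr(B_3)$ by the scalar $a$ through which $\sum c(s)s$, respectively $\sum c'(s)s$, acts:
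$$\begin{array}{c|ccccccc}
a&12&6&4&0&-4&-6&-12\\\hline
|\tchi(\tau)|&1&2&3&4,\,2,\,0&3&2&1\\
\psi(1)&1&2&3&3,\,3,\,1,\,1&3&2&1
\end{array}$$
The middle column admits no matching, but its two sums of squares are both $20$. Theorem \ref{main}(a) predicts this, since $\sum c(s)s=D_v(v)$ has the eigenvalue $\lambda(v)$ on $M_{v,\lambda}$.

\section{A folding theorem}\label{sec:fold}

Put $R=\C[V_\reg\times V^*]$, and write $p_y$ for $y\in V$ viewed as a function on $V^*$. The \emph{order} of an element of $R$ is its degree in the $p_y$, and its \emph{symbol} is its part of top order. We also grade $R$ by \emph{weight}: linear forms on $V$ have weight $1$, and the $p_y$ have weight $-1$. The Dunkl elements are
$$Y_y=p_y-\sum_{s\in S}c(s)\frac{\alpha_s(y)}{\alpha_s}\,s\ \in R\rtimes W .$$
We use the following standard facts from \cite{EG}, \cite{Go} and \cite{BR}; see \cite[\S1]{Bo2} for a summary.

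\begin{enumerate}
\item[(i)] The $Y_y$ commute. With $\C[V]$ and $W$ they generate the rational Cherednik algebra $\HH=\C[V]\otimes\C W\otimes\C[Y]$. This is also the Cherednik algebra of $(V^*,W,c\det^{-1})$, with the roles of $\C[V]$ and $\C[Y]$ exchanged.
\item[(ii)] The centre $Z=\HH\cap R^W$ is a normal domain, graded by weight. It contains $\C[V]^W$ and the \emph{Hamiltonians} $f(Y)$, $f\in\C[V^*]^W$, and is finite over the subalgebra they generate. So the \emph{Calogero--Moser space} $X=\Spec Z$ is finite over $V/W\times V^*/W$. Its part over $V_\reg/W$ is $(V_\reg\times V^*)/W$.
\item[(iii)] Taking symbols identifies $\mathrm{gr}\,Z$ with $\C[V\times V^*]^W$.
\item[(iv)] Taking the constant term in (i) gives a homomorphism $\Omega$ from $Z$ to the centre of $\C W$, which kills the components of nonzero weight. So each $\chi\in\Irr(W)$ defines a point $p_\chi:z\mapsto\chi(\Omega(z))/\chi(1)$ of $X$. These are all the points over $(0,0)$. The fibres of $\chi\mapsto p_\chi$ are the \emph{Calogero--Moser families}. The family of a smooth point has one element.
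\end{enumerate}

For $x\in V^*$ and $y\in V$, let $\Delta(x,y)$ be the diagonal operator $w\mapsto x(w^{-1}y)\,w$ on $\C W$. For $v\in V_\reg$ and $\eta\in V^*$ put
$$A_y(v,\eta)=\Delta(\eta,y)+D_y(v),$$
where $D_y(v)$ acts by left multiplication.

\begin{lemma}\label{spectrum}
The operators $A_y(v,\eta)$ commute. An element $\xi\in V^*$ is a joint eigenvalue if and only if $f(Y)(v,\xi)=f(\eta)$ for all $f\in\C[V^*]^W$.
\end{lemma}

\begin{proof}
By (i), the left $R$-module
\begin{equation}\label{module}
\C_v\otimes_{\C[V_\reg]}(R\rtimes W)\otimes_{\C[Y]}\C_\eta
\end{equation}
has basis $W$, and $p_y$ acts on it as $A_y(v,\eta)$. Hence $\xi$ is an eigenvalue if and only if $\eta$ is an eigenvalue of the $Y_y$ on the finite-dimensional right module $\C_{(v,\xi)}\otimes_R(R\rtimes W)$. The latter eigenvalues form a nonempty $W$-stable set on which each invariant $f$ takes the value $f(Y)(v,\xi)$. So they form the single orbit defined by these equations.
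\end{proof}

\begin{lemma}\label{large}
Let $\eta\in V^*$ have stabilizer $P$, and let $w$ run over representatives of $W/P$. As $t\to\infty$, the eigenvalues of $A(v,t\eta)$ fall into clusters of the form $w(t\eta+\lambda)+o(1)$, one for each $w$ and each eigenvalue $\lambda$ of $D^P(w^{-1}v)$. The sum of the generalized eigenspaces of this cluster tends to $wM^P_{w^{-1}v,\lambda}$.
\end{lemma}

\begin{proof}
The joint eigenspaces of $\Delta(\eta,\cdot)$ are the spaces $w\C P$, with eigenvalues $w\eta$. Let $\pi_0$ be the coordinate projector onto $w\C P$. It deforms to a spectral projector $\pi=\pi_0+O(1/t)$ of $A(v,t\eta)/t$. The operator $N=\Delta(\eta,y)-(w\eta)(y)$ satisfies $N\pi_0=\pi_0N=0$, so $\pi N\pi=O(t^{-2})$. Therefore
$$\pi\big(A_y(v,t\eta)-t(w\eta)(y)\big)\pi\longrightarrow\pi_0D_y(v)\pi_0 .$$
The limit sends $wm$ to $wD^P_{w^{-1}y}(w^{-1}v)m$ for $m\in\C P$. The lemma follows from the continuity of spectral projectors.
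\end{proof}

Suppose that $v\in U_\reg$, $\eta\in U^*$, and that $g\in W\tau$ fixes $\eta$. Then $T_gA_yT_g^{-1}=A_{\tau^{-1}y}$, so $T_g$ carries the generalized eigenspace $E_\xi$ of $A=A(v,\eta)$ to $E_{\tau^{-1}\xi}$. An element $f\in\C[U^*]$ is a polynomial in vectors of $U$, so $f(A)$ is defined and commutes with $T_g$. Consequently
\begin{equation}\label{fixed}
\Tr\big(T_gf(A)\big)=\sum_{\xi\in U^*}f(\xi)\Tr(T_g\mid E_\xi).
\end{equation}
If $\eta$ has trivial stabilizer and $t$ is large, then $A(v,t\eta)$ has simple eigenvalues $\xi_w=t\,w\eta+o(1)$, $w\in W$. The eigenvalue $\xi_w$ is fixed by $\tau$ exactly when $w\in W'$. In that case $T_\tau$ acts trivially on its eigenline, because $T_\tau$ has finite order and the line tends to $\C w$.

Let $\rho:R\to\C[U_\reg\times U^*]$ be the restriction map.

\begin{proof}[Proof of Proposition \ref{exists}]
Write $V=V_Q\oplus V^Q$ as a $Q$-module. Then $U=L\oplus H$, where $L=V_Q^\tau$ is a line on which $Q'$ acts faithfully. Put $e=|Q'|$, and let $x,p$ be dual coordinates on $L,L^*$. We work with the pair $(V_Q,Q)$ in place of $(V,W)$.

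By Theorem \ref{springer}, exactly one basic invariant $f\in\C[V_Q^*]^Q$ is fixed by $\tau$, and we may assume that it restricts to $p^e$. There is no linear invariant, so $e\ge2$. This proves the first assertion. Since $f(Y)$ has weight $-e$ and symbol $f$,
\begin{equation}\label{rankone}
\rho(f(Y))=x^{-e}F(xp),\qquad F\text{ monic of degree }e .
\end{equation}
Take $v\in L$ and $\eta\in L^*$ with $\eta(v)=1$. For large $t$, Lemma \ref{spectrum} shows that the $e$ distinct numbers $\xi_w(v)$, $w\in Q'$, are the roots of $F(a)=t^e$. By \eqref{fixed}, for every polynomial $\phi$,
$$\Tr\big(T_\tau\,\phi(A_v(v,t\eta))\big)=\sum_{F(a)=t^e}\phi(a).$$
Both sides are polynomials in $t$ when roots are counted with multiplicity. At $t=0$ we have $A_v=\kappa$, and by \eqref{trace} the left side is $\sum_\chi|\tchi(\tau)|^2\phi(\chi(\kappa)/\chi(1))$. Thus \emph{the right side of \eqref{param} is the multiplicity of $a$ as a root of $F$.}

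The sum of the roots is $\Tr(T_\tau\kappa)$. It vanishes, because $\tau^{-1}sw\tau=w$ would force $\det s=1$. As $c'$ varies on $Q'$, the family $(\theta(\kappa'))_\theta$ runs bijectively over all $e$-tuples with sum zero. So \eqref{param} can be solved, and a solution amounts to an ordering of the roots of $F$. We choose a solution for one $H$ in each $W'$-orbit and transport it by conjugation. This is consistent, since the normalizer of $Q'$ in $W'$ centralizes $Q'$.

Finally, the numbers $\chi(\kappa)/\chi(1)$ are linear forms in $c$. Taking $c$ generic, we see that the sum of $|\tchi(\tau)|^2$ over the $\chi$ with a given form is an integer. So the roots of $F$ are the values of $e$ linear forms in $c$. Any ordering of the roots comes from an ordering of these forms, which gives the last assertion.
\end{proof}

For the stabilizer $P$ of a vector of $V$, let $Z(P)\subset R$ be the centre attached to $(V,P,c|_P)$. Put $\delta_P=\prod_{s\in S\setminus P}\alpha_s^{|P|}\in\C[V]^P$.

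\begin{lemma}\label{local}
\textup{(a)} $Z\subset Z(P)[\delta_P^{-1}]$.

\textup{(b)} If $z\in R^W$ lies in $Z(P)[\delta_P^{-1}]$ whenever $P$ is the pointwise stabilizer of a reflecting hyperplane, then $z\in Z$.
\end{lemma}

\begin{proof}
(a) Consider $\mathcal M=\bigoplus_{w\in P\backslash W}\HH(P)[\delta_P^{-1}]\,w\subset R\rtimes W$. It is stable under right multiplication by $W$ and $\C[V]$. It is also stable under right multiplication by $Y_y$, because
$$wY_y=Y^P_{wy}\,w-\sum_{s\in S\setminus P}c(s)\frac{\alpha_s(wy)}{\alpha_s}\,sw .$$
Hence $\HH\subset\mathcal M$. It follows that $Z\subset\HH(P)[\delta_P^{-1}]\cap R^P=Z(P)[\delta_P^{-1}]$.

(b) By (iii) for the groups $P$, the symbol of $z$ has no pole along any reflecting hyperplane. So it lies in $\C[V\times V^*]^W$, and is the symbol of some $z_1\in Z$. By (a), $z-z_1$ satisfies the same hypothesis. We conclude by induction on the order.
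\end{proof}

\begin{thm}\label{fold}
The map $\rho$ sends $Z$ into $Z'$, and $\rho(f(Y))=(f|_{U^*})(Y')$ for all $f\in\C[V^*]^W$. Consequently, for $v\in U_\reg$ and $\eta\in U^*$, the eigenvalues of $A(v,\eta)$ which lie in $U^*$ are exactly the eigenvalues of $A'(v,\eta)$.
\end{thm}

\begin{proof}
We first show that $\rho(Z(Q))\subset Z'(Q')$ for each $Q$ as in \S\ref{sec:bc}. These rings have tensor factors $\C[V^Q\times (V^Q)^*]$ and $\C[H\times H^*]$, which correspond under $\rho$. So we may replace $V$ by $V_Q$ and $U$ by $L$.

The computation following \eqref{rankone}, applied to $(L,Q')$ with the trivial automorphism, gives
$$(Y')^e=x^{-e}\prod_{\theta}\big(xp-\theta(\kappa')\big).$$
By \eqref{param}, this equals $\rho(f(Y))$ for the fixed basic invariant $f$. The Hamiltonians of the other basic invariants are eigenvectors of $\tau$ with eigenvalue different from $1$, so $\rho$ kills them. Also $\rho(\C[V_Q]^Q)\subset\C[x^e]$. By (ii), $\rho(Z(Q))$ is therefore integral over $Z'(Q')$. It lies in $\C[x^{\pm1},p]^{Q'}$, hence in the fraction field of $Z'(Q')$. Since $Z'(Q')$ is normal, the inclusion follows.

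Now let $z\in Z$. The element $\rho(z)$ is $W'$-invariant, and Lemma \ref{local}(a) gives $\rho(z)\in Z'(Q')[\rho(\delta_Q)^{-1}]$. The linear factors of $\rho(\delta_Q)$ define reflecting hyperplanes of $W'$ other than $H$. Every reflecting hyperplane of $W'$ occurs as some $H$, since $W'$ acts freely on $U_\reg$. So Lemma \ref{local}(b) for $W'$ shows that $\rho(z)\in Z'$.

Let $f$ be homogeneous of degree $k$. The difference $\rho(f(Y))-(f|_{U^*})(Y')$ lies in $Z'$, has weight $-k$, and has order less than $k$. Its symbol is a polynomial by (iii), and no nonzero polynomial has this weight and order. So the difference is zero. The last assertion follows from Lemma \ref{spectrum}, because $\C[V^*]^W\to\C[U^*]^{W'}$ is onto.
\end{proof}

We need one more fact, which does not involve $\tau$. It is proved in the appendix.

\begin{prop}\label{count}
Let $\eta\in V^*$ have stabilizer $P$. Let $\nu(P)$ be the number of distinct eigenvalues of $D^P(v)$ for generic $v$. Then $A(v,\eta)$ has exactly $[W:P]\,\nu(P)$ distinct eigenvalues for generic $v$.
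\end{prop}

\section{The theorem}\label{sec:main}

Let $\iota:X'\to X$ be the morphism defined by $\rho$. If $\FF$ is the family of a point $p\in X$, put $\FF'=\{\psi\in\Irr(W'):\iota(p_\psi)=p\}$. This is a union of families of $W'$. Let $\mathcal C(W')$ be the span of all the characters $\Theta'_{v,\lambda}$.

\begin{thm}\label{main}
Let $W$ be a finite complex reflection group, $\tau$ a regular element of finite order of its normalizer, $c$ an invariant parameter and $c'$ a folding of $c$. Let $v\in U_\reg$ and $\lambda\in U^*$.
\begin{enumerate}
\item[(a)] $M_{v,\lambda}\ne0$ if and only if $M'_{v,\lambda}\ne0$, and $\Theta_{v,\lambda}(\tau)=\dim M'_{v,\lambda}$.
\item[(b)] $BC$ extends to a linear isometry from $\mathcal C(W')$ into the class functions on $W\tau$.
\item[(c)] For a split parabolic subgroup $P$, induction and restriction map $\mathcal C(P')$ and $\mathcal C(W')$ into one another. Basechange intertwines them with induction and restriction between $P\tau$ and $W\tau$.
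\item[(d)] For $\phi\in\mathcal C(W')$, $P$ untwisted and $g\in P\tau$,
$$BC(\phi)(g)=\phi(\Nm g).$$
\item[(e)] For every family $\FF$ of $W$, the character $\sum_{\psi\in\FF'}\psi(1)\psi$ lies in $\mathcal C(W')$, and its basechange is $\sum_{\chi\in\FF^\tau}\overline{\tchi(\tau)}\,\tchi$.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent{\bf Step 1: a trace identity.} Let $\eta\in U^*$ have trivial stabilizer, and put
$$D^*_x(\eta)=\sum_{s\in S}c(s)\frac{x(\alpha_s^\vee)}{\eta(\alpha_s^\vee)}\,s,\qquad B_x=t\Delta(x,v)+D_x^*(\eta)\qquad(x\in U^*),$$
where $D_x^*(\eta)$ acts by \emph{right} multiplication. Then $B_x$ commutes with $A_y=A_y(v,t\eta)$. Indeed, the two commutators $[\Delta(\eta,y),D_x^*(\eta)]$ and $[\Delta(x,v),D_y(v)]$ both send $w$ to
$$\sum_{s\in S}c(s)\,(\det s^{-1}-1)\,\frac{\alpha_s(w^{-1}y)\,x(\alpha_s^\vee)}{\alpha_s(\alpha_s^\vee)}\,ws .$$

Let $t$ be large, and let $\pi_w$ be the spectral projector of the simple eigenvalue $\xi_w$. Then $B_x$ acts on its image by a scalar $\mu_w(x)$. In particular the $B_x$ commute, for large $t$ and hence for all $t$. The estimate in the proof of Lemma \ref{large} gives
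$$\mu_w(x)=t\,x(w^{-1}v)+o(1).$$
The derivative of an eigenvalue is the trace of its projector against the derivative of the operator. Writing $\partial_x$ for the derivative with respect to $\eta$ in the direction $x$, we get
$$t\,\frac{\partial\mu_w(x)}{\partial t}=t\Tr\big(\pi_w\Delta(x,v)\big)=\partial_x\,\xi_w(v).$$
The same formulas hold for $W'$. For $w\in W'$, Theorem \ref{fold} gives $\xi_w=\xi_w'$, identically in $\eta\in U^*$. So $\mu_w(x)-\mu'_w(x)$ is independent of $t$. It tends to $0$, and hence vanishes.

For $f\in\C[U^*]$ and $\phi\in\C[U]$ we conclude that
$$\Tr\big(T_\tau f(A)\phi(B)\big)=\sum_{w\in W'}f(\xi_w)\phi(\mu_w)=\Tr\big(f(A')\phi(B')\big).$$
The outer terms are polynomials in $t$, so they agree at $t=0$. Put $a=f(D(v))$ and $b=\phi(D^*(\eta))$, and define $a',b'\in\C W'$ likewise. By \eqref{trace},
\begin{equation}\label{master}
\sum_{\chi\in\Irr(W)^\tau}\tchi(\tau^{-1}a)\,\tchi(b\tau)=\sum_{\psi\in\Irr(W')}\psi(a')\,\psi(b').
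\end{equation}

\medskip
\noindent{\bf Step 2: proof of (a) and (b).} The first assertion of (a) is Theorem \ref{fold} with $\eta=0$. Taking $\phi=1$ in \eqref{master} and using \eqref{fixed}, we get $\sum_\lambda f(\lambda)\Theta_{v,\lambda}(\tau)=\sum_\lambda f(\lambda)\dim M'_{v,\lambda}$ for all $f$. This gives the second assertion.

For (b) we must show that
\begin{equation}\label{gram}
\langle\Theta_{v,\lambda},\Theta_{u,\mu}\rangle=\langle\Theta'_{v,\lambda},\Theta'_{u,\mu}\rangle\qquad(u,v\in U_\reg,\ \lambda,\mu\in U^*).
\end{equation}
Suppose first that $c$ is \emph{real}, meaning that $c(s^{-1})=\overline{c(s)}$. Then $c'$ is real by \eqref{param}. Let $\dagger$ be the antilinear map on $\C W$ with $w^\dagger=w^{-1}$. We have $D^*_{\bar y}(\bar u)=D_y(u)^\dagger$, and $\tchi(b^\dagger\tau)=\overline{\tchi(\tau^{-1}b)}$ for all $b\in\C W$. So \eqref{master} with $\eta=\bar u$, combined with \eqref{trace} and \eqref{fixed}, gives
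$$\sum_{\lambda,\mu}f(\lambda)\overline{f_1(\mu)}\,\Big(\langle\Theta_{v,\lambda},\Theta_{u,\mu}\rangle-\langle\Theta'_{v,\lambda},\Theta'_{u,\mu}\rangle\Big)=0$$
for all $f,f_1\in\C[U^*]$. This proves \eqref{gram} for real $c$.

For any $c$, the idempotent $e_{u,\mu}$ commutes with $\tau$, so $\overline{\tchi(\tau^{-1}e_{u,\mu})}=\tchi(e_{u,\mu}\tau)$. Hence \eqref{gram}, for all $\lambda$ and $\mu$, is equivalent to the identity \eqref{master} with $a=f(D(v))$ and $b=f_1(D(u))$, for all $f,f_1\in\C[U^*]$. By Proposition \ref{exists} we may take $c'$ linear in $c$, and then this identity is polynomial in $c$. Real parameters are Zariski dense, so \eqref{gram} holds for all $c$.

\medskip
\noindent{\bf Step 3: proof of (c).} Let $\Gamma_W$ and $\Gamma_P$ be the graphs of $BC$ for $W$ and for $P$. They are linear subspaces, and in particular closed.

For induction, let $P$ be the stabilizer of $v_0\in U$, and let $u\in U$ be regular for $P$. As $\varepsilon\to0$, the element $\varepsilon D_y(v_0+\varepsilon u)$ tends to $D^P_y(u)$, and similarly for $W'$. By \eqref{fixed}, for $f\in\C[U^*]$ the pair of functions
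$$h\mapsto\Tr\big(T_hf(\varepsilon D'(v_0+\varepsilon u))\big),\qquad g\mapsto\Tr\big(T_gf(\varepsilon D(v_0+\varepsilon u))\big)$$
lies in $\Gamma_W$. Here $T_h$ is right multiplication by $h$ on $\C W'$. The limit of this pair is $\sum_\lambda f(\lambda)\,(\mathrm{Ind}\,\Theta^{P'}_{u,\lambda},\mathrm{Ind}\,\Theta^P_{u,\lambda})$. Since $f$ is arbitrary, each induced pair lies in $\Gamma_W$.

For restriction, let $P$ be the stabilizer of $\eta\in U^*$. Let $\Phi(v,t)$ be the pair of functions on $P'$ and on $P\tau$ given by
$$h\mapsto\Tr\big(T_hf(A'(v,t\eta))\big),\qquad g\mapsto\Tr\big(T_gf(A(v,t\eta))\big).$$
Take $v\in U_\reg$ generic and $t$ large. By Lemma \ref{large}, the eigenvalues of $A'(v,t\eta)$ form $[W':P']\,\nu(P')$ clusters, indexed by pairs $(w,\lambda)$ with $w\in W'/P'$. Since $A'(v,t\eta)=tA'(tv,\eta)$, Proposition \ref{count} for $W'$ shows that each cluster consists of a single eigenvalue $\xi_{w,\lambda}$.

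By Theorem \ref{fold}, the $\xi_{w,\lambda}$ are all the $\tau$-fixed eigenvalues of $A(v,t\eta)$. So $\xi_{w,\lambda}$ is the only fixed eigenvalue in the cluster $(w,\lambda)$ of $A(v,t\eta)$. For $g\in P\tau$, the trace of $T_g$ on $E_{\xi_{w,\lambda}}$ therefore equals its trace on the whole cluster space. That space is a representation of the finite group $P\langle\tau\rangle$, and it tends to $wM^P_{w^{-1}v,\lambda}$. As $w$ commutes with $\tau$, the trace is $\Theta^P_{w^{-1}v,\lambda}(g)$. The same argument applies to $W'$, and \eqref{fixed} gives
$$\Phi(v,t)=\sum_{(w,\lambda)}f(\xi_{w,\lambda})\,\big(\Theta^{P'}_{w^{-1}v,\lambda},\,\Theta^P_{w^{-1}v,\lambda}\big)\in\Gamma_P .$$
Now $\Phi$ is polynomial in $t$ and continuous in $v$. Hence $\Phi(v,0)\in\Gamma_P$ for every $v\in U_\reg$. But $\Phi(v,0)=\sum_\lambda f(\lambda)\,(\mathrm{Res}\,\Theta'_{v,\lambda},\mathrm{Res}\,\Theta_{v,\lambda})$, with $f$ arbitrary. This proves (c).

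\medskip
\noindent{\bf Step 4: proof of (d).} By (c) we may assume that $W=P$ and $\phi=\Theta'_{v,\lambda}$. Both sides are multiplicative over the orbits of factors. So we may assume that $W=P_1\times\dots\times{}^{\tau^{m-1}}P_1$ acts on $V=V_1\oplus\dots\oplus\tau^{m-1}V_1$, with $V_1$ irreducible.

The element $\tau^m$ acts on $V_1$ by a scalar, which is $1$ because $\tau$ is regular. Projection therefore identifies $(U,W')$ with $(V_1,P_1)$. Under this identification $c'=mc$, and $D'_y(v)=mD^{P_1}_y(v)$. For $y\in U$, the element $D_y(v)$ is the sum of the $m$ conjugates of $D^{P_1}_y(v)$ under powers of $\tau$. It follows that $M_{v,\lambda}$ is the $m$-th tensor power of $M'_{v,\lambda}$, with $\tau$ permuting the factors cyclically. The trace of $g$ on this tensor power is the trace on $M'_{v,\lambda}$ of the $P_1$-component of $g^m\tau^{-m}$. This proves (d).

\medskip
\noindent{\bf Step 5: proof of (e).} Let $z\in Z$ have weight $0$. Then $z-\Omega(z)\in\sum_y\HH Y_y$, so $z$ acts as $\Omega(z)$ on the module \eqref{module} with $\eta=0$. Its only eigenvalue on $M_{v,\lambda}$ is $z(v,\lambda)$. Hence $p_\chi(z)=z(v,\lambda)$ for every constituent $\chi$ of $M_{v,\lambda}$. In particular, all constituents of a cell lie in one family.

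If $\lambda\in U^*$, then in the same way $p_\psi(\rho(z))=z(v,\lambda)$ for every constituent $\psi$ of $M'_{v,\lambda}$. Since $\rho$ preserves weights, $\iota(p_\psi)=p_\chi$. Now sum over the cells belonging to $\FF$. The $e_{v,\lambda}$ add up to the central idempotent of $\FF$, and those with $\lambda\notin U^*$ contribute zero to \eqref{trace}. The $e'_{v,\lambda}$ add up to the central idempotent of $\FF'$. So (e) follows from \eqref{trace}.
\end{proof}

Let $X^\tau_{\max}$ be the closure in $X$ of the image of $U_\reg\times U^*$. It is the unique irreducible component of maximal dimension of the fixed locus $X^\tau$ \cite[\S2]{Bo2}.

\begin{cor}\label{conj}
The map $\iota:X'\to X^\tau_{\max}$ is the normalization, and it is Poisson and $\C^\times$-equivariant. If $\FF$ is the family of a point $p$, then
$$\sum_{\chi\in\FF^\tau}|\tchi(\tau)|^2=\sum_{\psi\in\FF'}\psi(1)^2 .$$
This number is nonzero if and only if $p\in X^\tau_{\max}$.
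\end{cor}

\begin{proof}
By Theorems \ref{springer} and \ref{fold}, $\rho(Z)$ contains $\C[U]^{W'}$ and all the Hamiltonians of $W'$. So $\iota$ is finite, with image $X^\tau_{\max}$. If $w\in W$ maps one vector of $U_\reg$ to another, then $w\in W'$, since $W$ acts freely on $V_\reg$. So $\iota$ is injective on $(U_\reg\times U^*)/W'$, and hence birational onto its image. As $X'$ is normal, $\iota$ is the normalization.

The map $\rho$ preserves weights. The brackets on $Z$ and $Z'$ come from the standard symplectic forms on $V\times V^*$ and $U\times U^*$. The bracket on $X^\tau$ is by definition induced from $\tau$-invariant functions \cite[\S2]{Bo1}, and on these $\rho$ is Poisson.

The formula is (e) evaluated at $\tau$, using (d). Any preimage of $p$ in $X'$ lies over $(0,0)$, so it has the form $p_\psi$. This gives the last assertion.
\end{proof}

\begin{cor}\label{smooth}
Let $\chi\in\Irr(W)^\tau$ with $\tchi(\tau)\neq0$, and suppose that $p_\chi$ is a smooth point of $X$. Then $\{\chi\}'$ consists of one character $\psi$, and
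$$\tchi(g)=\epsilon\,\psi(\Nm g),\qquad \epsilon=\tchi(\tau)/\psi(1),\quad|\epsilon|=1,$$
for every $g$ in the domain of the norm. If $X$ is smooth, then $\chi\mapsto\psi$ is a bijection from $\{\chi\in\Irr(W)^\tau:\tchi(\tau)\ne0\}$ onto $\Irr(W')$.
\end{cor}

\begin{proof}
The family of $\chi$ is $\{\chi\}$, and $p_\chi\in X^\tau_{\max}$ by Corollary \ref{conj}. The fixed locus of a finite group is smooth at smooth points. So $\iota$ is an isomorphism over a neighbourhood of $p_\chi$ in $X^\tau_{\max}$, and the preimage of $p_\chi$ is a single smooth point. By (iv), $\{\chi\}'=\{\psi\}$. Corollary \ref{conj} gives $|\tchi(\tau)|=\psi(1)$, and the identity follows from (d) and (e). Every $\psi$ lies in exactly one $\FF'$, which gives the bijection.
\end{proof}

For $\Sym_N$ with $c=1$, the space $X$ is smooth \cite[Corollary 1.14]{EG}. In Example \ref{sym} we may take $\tchi(x\tau)=\chi(xw_d)$, and then $\epsilon=\pm1$. So Corollary \ref{smooth} contains \eqref{LP} and its extension to $\Sym_{dn}$ and $\Sym_{dn+1}$. It applies equally to $G(\ell,1,n)$ with generic $c$. For $\Sym_{2n}$ it gives the exact range of the identity.

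\begin{prop}\label{optimal}
Let $\chi\leftrightarrow\psi$ be the bijection of Corollary \ref{smooth} for $\Sym_{2n}$ and $B_n$, with signs $\epsilon_\psi$. Let $w\in\Sym_{2n}$. There is an $h\in B_n$ with $\chi(w)=\epsilon_\psi\psi(h)$ for all $\psi$ if and only if $w$ has cycle type $2\mu$ or $(2\mu,1,1)$ for some partition $\mu$.
\end{prop}

\begin{proof}
Sufficiency follows from Example \ref{sym}. For a permutation $w$ with cycle lengths $r_i$, put $E_w(u)=\prod_i(1-u^{r_i})/(1-u)$. The coefficient of $u^k$ is $(-1)^k$ times the $k$-th hook character at $w$.

If $w$ has type $2\mu$ and $\sigma\in\Sym_n$ has type $\mu$, then $E_w(u)=(1+u)E_\sigma(u^2)$. Write $k=2j+a$ with $a\in\{0,1\}$. It follows that the $k$-th hook of $\Sym_{2n}$ is nonzero at $w_0$. Its partner $\psi$ restricts on $\Sym_n$ to the $j$-th hook $\Lambda^j$, and $\epsilon_\psi=(-1)^{k+j}$. This restriction is irreducible, so $\psi=\Lambda^j\delta^b$, where $\delta$ is the product of the signs and $b\in\{0,1\}$. For $w$ of type $(2^{n-1},1,1)$ we have $E_w=(1-u)(1-u^2)^{n-1}$, and $\Nm w$ is a sign change. The identity at this $w$ gives $b=a$.

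Now let $w$ and $h$ be as in the statement, and let $\ell_j$ be the cycle lengths of the image $\bar h$ of $h$ in $\Sym_n$. The hooks give $E_w(u)=(1+\delta(h)u)E_{\bar h}(u^2)$. According as $\delta(h)=1$ or $-1$, this reads
$$\prod(1-u^{r_i})=\prod(1-u^{2\ell_j})\quad\text{or}\quad(1-u^2)\prod(1-u^{r_i})=(1-u)^2\prod(1-u^{2\ell_j}).$$
The polynomials $1-u^k$ are multiplicatively independent, so $w$ has the stated type.
\end{proof}

For diagram automorphisms, the analogue of (d) for Kazhdan--Lusztig cells follows quickly from known results. At $g=\tau$ it is a count of fixed basis vectors, an idea due to Lusztig.

\begin{prop}\label{KL}
Let $\tau$ be a diagram automorphism of a Weyl group $W$, and give $W'$ the weight function obtained by restricting the length. Let $C$ be a $\tau$-stable left cell of $W$, and let $\tau$ act on its module $[C]$ by permuting the Kazhdan--Lusztig basis. Then $C'=C\cap W'$ is a left cell of $W'$. For every untwisted standard parabolic subgroup $P$ and $g\in P\tau$,
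$$\Tr(g\mid[C])=\Tr(\Nm g\mid[C']).$$
\end{prop}

\begin{proof}
The left cells of $W'$ are the nonempty intersections with left cells of $W$ \cite[Chapter 16]{Lu2}, and $C'$ contains the distinguished involution of $C$. By \cite[Chapter 9]{Lu2}, $C$ is a disjoint union of sets $C_1x$, with $C_1$ a left cell of $P$ and $x$ minimal in $Px$. The action of $P$ on $[C]$ is block triangular, with diagonal blocks $[C_1]$, for a $\tau$-invariant partial order on these sets. So only the pairs $(C_1,x)$ fixed by $\tau$ contribute to the trace of $g$. Each of them contributes $\Tr(\Nm g\mid[C_1\cap P'])$, by the tensor product computation of Step 4. The sets $(C_1\cap P')x$ form the corresponding decomposition of $C'$ for $P'\subset W'$, and the identity follows.
\end{proof}

We end with a numerical illustration.

\medskip
\noindent{\bf Example:} Take $W=E_6$, $\tau=-w_0$ and $c=1$, so that $W'=F_4$ and $c'$ takes the values $1$ and $2$. The sum of the reflections acts by $12$ in three irreducible representations of $E_6$. They have degrees $30,15,15$ and traces $-10,7,-1$ at $w_0$. The group $F_4$ has no irreducible character of degree $10$ or $7$. The element $\sum c'(s)s$ acts by $12$ in four of its representations, of degrees $9,8,2,1$. In agreement with Theorem \ref{main},
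$$10^2+7^2+1^2=9^2+8^2+2^2+1^2 .$$

\appendix

\section{Proof of Proposition \ref{count}}

By Lemma \ref{spectrum} and (ii), the eigenvalues of $A(v,\eta)$ correspond bijectively to the points of $X$ over $(v,\eta)$. Likewise $\nu(P)$ is the generic number of points of $\Spec Z(P)$ over $(v,\eta)$, because $A^P(v,\eta)=\eta+D^P(v)$. By the symmetry in (i) we may exchange $V$ and $V^*$. So let $b\in V$ have stabilizer $P$. Let $n_W$ and $n_P$ be the numbers of points of $\Spec Z$ and $\Spec Z(P)$ over $(b,\eta)$, for generic $\eta$. We must show that $n_W=[W:P]\,n_P$.

Let $\m\subset\C[V]^W$ and $\m_P\subset\C[V]^P$ be the maximal ideals of $b$. Since $\delta_P(b)\ne0$, Lemma \ref{local}(a) gives a homomorphism
$$Z/\m Z\longrightarrow Z(P)/\m_PZ(P)$$
compatible with the order filtrations. By (iii), the graded pieces of $Z$ and $Z(P)$ are free over $\C[V]^W$ and $\C[V]^P$. So the associated graded map is
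$$\big(\C[V]/\m\C[V]\otimes\C[V^*]\big)^W\longrightarrow\big(\C[V]/\m_P\C[V]\otimes\C[V^*]\big)^P .$$
The morphism $V/P\to V/W$ is \'etale at $b$. Hence $\C[V]/\m\C[V]$ is induced from the $P$-algebra $\C[V]/\m_P\C[V]$, and the graded map is an isomorphism. The two filtered algebras are therefore isomorphic. Let $\mathcal R$ be their common reduced quotient.

Through the Hamiltonians of $W$, the ring $\mathcal R$ is a finite module over $\C[V^*]^W$. Its rank is $n_W$, since $\mathcal R$ is reduced and the characteristic is zero. The module $\mathrm{gr}\,\mathcal R$ is also finite over $\C[V^*]^W$, and has the same rank. With $r=\dim V$, it follows that the elements of order at most $k$ in $\mathcal R$ form a space of dimension
$$\frac{n_W}{|W|}\cdot\frac{k^r}{r!}+o(k^r).$$
The same argument with the Hamiltonians of $P$ gives this formula with $n_P/|P|$ in place of $n_W/|W|$. Hence $n_W=[W:P]\,n_P$. \qed

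\begin{thebibliography}{BMM}

\bibitem[AR]{AR} R. M. Adin and Y. Roichman, \emph{On characters of wreath products}, arXiv:2107.11899.

\bibitem[BMS]{BMS} G. Bellamy, R. Maksimau and T. Schedler, \emph{Singularities in Calogero--Moser varieties}, arXiv:2505.13779.

\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425.

\bibitem[Bo1]{Bo1} C. Bonnaf\'e, \emph{Automorphisms and symplectic leaves of Calogero--Moser spaces}, arXiv:2112.12405.

\bibitem[Bo2]{Bo2} C. Bonnaf\'e, \emph{Regular automorphisms and Calogero--Moser families}, arXiv:2112.13685.

\bibitem[BM]{BM} C. Bonnaf\'e and R. Maksimau, \emph{Fixed points in smooth Calogero--Moser spaces}, arXiv:1803.04287.

\bibitem[BR]{BR} C. Bonnaf\'e and R. Rouquier, \emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764.

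\bibitem[BST]{BST} A. J. Bordner, R. Sasaki and K. Takasaki, \emph{Calogero--Moser models II: symmetries and foldings}, Progr. Theoret. Phys. 101 (1999), 487--518.

\bibitem[BGW]{BGW} A. Brochier, I. Gordon and N. White, \emph{Gaudin algebras, RSK and Calogero--Moser cells in type A}, Proc. London Math. Soc. 126 (2023).

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle and J. Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque 212 (1993), 7--92.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[Go]{Go} I. Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. 35 (2003), 321--336.

\bibitem[KR]{KR} R. Kundu and P. Ray, \emph{A relationship between character values of wreath products and the symmetric group}, arXiv:2501.04432.

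\bibitem[LP]{LP} F. L\"ubeck and D. Prasad, \emph{A character relationship between symmetric group and hyperoctahedral group}, with an appendix by A. Ayyer, arXiv:1912.08576.

\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Left cells in Weyl groups}, Lecture Notes in Math. 1024, Springer, 1983, 99--111.

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\end{thebibliography}

\end{document}
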